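\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\epsilon}
\def\<{\langle}
\def\>{\rangle}
\def\dif{{\rm d}}
\def\mE{{\mathbb E}}
\def\mP{{\mathbb P}}
\def\mR{{\mathbb R}}
\def\mS{{\mathbb S}}
\def\cA{{\mathcal A}}
\def\cD{{\mathcal D}}
\def\cN{{\mathcal N}}
\def\Gr{{\rm Gr}}
\def\Var{{\rm Var}}
\allowdisplaybreaks

\begin{document}
\title[Large deviations for multi-valued SDEs]{Large Deviations for Multi-valued Stochastic Differential Equations with an Arbitrary Maximal Monotone Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove well-posedness and a uniform Freidlin--Wentzell large deviation principle for stochastic differential equations driven by an arbitrary maximal monotone operator on a separable Hilbert space. We also find the exact entropy condition on a compact set of initial points under which the principle holds for the solution as a random field.
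\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a maximal monotone operator on a real separable Hilbert space $H$, and let $D:=\overline{D(A)}$. We study the multivalued stochastic differential equation
\begin{equation}\label{eq}
\left\{\begin{array}{l}
\dif X^\eps(t)\in b(X^\eps(t))\dif t+\sqrt\eps\,\sigma(X^\eps(t))\dif W(t)-A(X^\eps(t))\dif t,\\
X^\eps(0)=x\in D,\qquad t\in[0,T].
\end{array}\right.
\end{equation}
Here $W=(W^j)_{j\ge1}$ consists of independent standard Brownian motions, $b$ maps $D$ to $H$, and $\sigma$ maps $D$ to the space $L_2$ of Hilbert--Schmidt operators from $l^2$ to $H$.

For $H=\mR^m$ and $\mathrm{Int}(D(A))\ne\emptyset$, this equation was solved by C\'epa \cite{Ce}. The interior point forces the reaction term $K$, formally $\int A(X)\dif t$, to have finite variation. Garrido, P\'erez-Aros and Staudigl \cite{GPS} recently removed this assumption in $\mR^m$, by passing to the affine hull of $D(A)$. In infinite dimensions such a reduction does not produce an interior point, and the existence theorems known to us require some structure of $A$. R\u a\c scanu \cite{Ra} assumes
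\begin{equation}\label{ras}
r_0\|z\|_{V^*}\le\<z,y-h_0\>+a_1|y|^2+a_2,\qquad (y,z)\in\Gr(A),
\end{equation}
for a Banach space $V$ densely embedded in $H$. Zhang \cite{Zh} and Gess and T\"olle \cite{GT} work in an evolution triple.

Ren, Xu and Zhang \cite{RXZ} proved the large deviation principle (LDP) for the field $X^\eps(t,x)$ in $C([0,T]\times D;D)$. They assume that $H=\mR^m$, that $\mathrm{Int}(D(A))\neq\emptyset$, that $\sigma$ is Lipschitz, and that $b$ is one-sided Lipschitz with polynomial growth. Ren, Wu and Zhang \cite{RWZ} allowed log-Lipschitz coefficients and data depending on $\eps$, still in $\mR^m$ and with an interior point. For mean-field versions, which we do not treat, see \cite{CLQZ}. In infinite dimensions the LDP is known for particular classes, such as coercive variational equations \cite{Liu} and obstacle problems \cite{MSZ}. See also \cite{Sr} for additive noise.

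In this paper nothing is assumed about $A$ beyond maximal monotonicity, and $H$ may have infinite dimension. We prove the following.
\begin{enumerate}[(1)]
\item Under Osgood-type monotonicity and growth conditions on $b$ and $\sigma$, Eq.~\eqref{eq} has a unique solution. It satisfies the LDP uniformly over bounded sets of initial points (Theorem \ref{T1}).
\item For Lipschitz coefficients, the LDP holds in $C([0,T]\times E;D)$ if the covering numbers of the compact set $E$ satisfy $\log\cN(E,\delta)=O(\log^2(1/\delta))$. For \emph{every} compact set violating this condition it fails for some Lipschitz $\sigma$. We find the corresponding threshold for the whole range from Lipschitz to log-Lipschitz coefficients (Theorems \ref{T2} and \ref{T3}).
\item The data $A,b,\sigma$ may depend on $\eps$ (Theorem \ref{T4}).
\end{enumerate}
The large deviation theorems of \cite{RXZ} and \cite{RWZ} are special cases. To our knowledge, even the existence statement is new in this generality.

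Two tools used in \cite{RXZ} are missing here: $K$ need not have finite variation, and bounded sets are not relatively compact. One observation replaces both. Monotonicity gives a one-sided bound on $\dif|X-y|^2$ for each $y\in D(A)$, and $|X-y|^2-|X-y'|^2$ is an affine function of $X$. Consequently $\<K,y-y'\>$ \emph{always} has finite variation. Taking differences of squared distances is familiar from Opial's lemma \cite{Op}. Here it lets us run the pathwise construction of \cite{Ce,Ra} for a dense class of noises without \eqref{ras}. Combined with Helly's theorem, it also gives the continuity of the skeleton in the control. The LDP then follows by the weak convergence method \cite{BD}.

Section 2 contains the notion of solution and a criterion for the LDP. The theorems are stated and proved in Section 3. The letter $C$ stands for constants that may change from line to line.

\section{Preliminaries}

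We write $|\cdot|$ for the norms of $H$ and $l^2$, $\|\cdot\|$ for the norm of $L_2$, and $\|\cdot\|_\infty$ for the supremum norm on $[0,T]$. The filtration satisfies the usual conditions. The abbreviation ucp means uniformly on $[0,T]$ in probability. For real continuous processes, $\dif\xi\le\dif\xi'$ means that $\xi'-\xi$ is a.s.\ nondecreasing.

\begin{definition}
For $A:H\to2^H$, put $D(A):=\{y:A(y)\neq\emptyset\}$ and $\Gr(A):=\{(y,z):z\in A(y)\}$. The operator is monotone if $\<y-y',z-z'\>\ge0$ for all $(y,z),(y',z')\in\Gr(A)$. It is maximal monotone if, in addition, it has no proper monotone extension.
\end{definition}

\begin{example}
The subdifferential of a proper lower semicontinuous convex function is maximal monotone. Thus \eqref{eq} includes reflection in any nonempty closed convex subset of $H$, for instance a compact one. It also includes the total variation flow in $L^2$ of any open subset of $\mR^m$.
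\end{example}

We use the following facts from \cite[Chapter III]{Br}.
\begin{enumerate}[{\bf (B1)}]
\item If $x\in D(A)$ and $f$ is a step function, there is a unique Lipschitz function $u$ with $u(0)=x$ and $f-u'\in A(u)$ a.e. Two such functions satisfy $|u(t)-\tilde u(t)|\le|x-\tilde x|+\int_0^t|f-\tilde f|\dif s$. The extension of $(x,f)\mapsto u$ by continuity to $D\times L^1(0,T;H)$ is called the weak solution.
\item (\cite[Theorem 3.16]{Br}) Let $A_n$ be maximal monotone with $\overline{D(A_n)}=D$, and let $(I+\lambda A_n)^{-1}\to(I+\lambda A)^{-1}$ pointwise for all $\lambda>0$. Then, for fixed $(x,f)$, the weak solutions for $A_n$ converge uniformly to the weak solution for $A$.
\end{enumerate}

Let $H_0$ be the closed linear span of $D-D$, and let $P$ be the orthogonal projection onto $H_0$. An \emph{input} is a process
$$M(t)=\int_0^tf\,\dif s+\int_0^tG\,\dif W,$$
where $f$ and $G$ are progressively measurable and $\int_0^T(|f|+\|G\|^2)\dif s<\infty$ a.s.

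\begin{definition}\label{sol}
A continuous adapted $D$-valued process $X$ with $X(0)=x$ is a solution of $\dif X\in\dif M-A(X)\dif t$ if, for every $(y,z)\in\Gr(A)$,
\begin{equation}\label{def}
\dif|X-y|^2\le2\<X-y,f-z\>\dif t+2\<X-y,G\dif W\>+\|PG\|^2\dif t.
\end{equation}
It is a solution of \eqref{eq} if this holds with $f=b(X)$ and $G=\sqrt\eps\,\sigma(X)$.
\end{definition}

\begin{remark}\label{rem}
For $G=0$ this is B\'enilan's notion of integral solution \cite{Be}, and weak solutions satisfy it. The projection $P$ plays the same role as in \cite{GPS}. The solutions of \cite{Ce,GPS,RXZ,RWZ} satisfy \eqref{def}: apply It\^o's formula and take constant test processes in their definition. Since we prove uniqueness under \eqref{def} alone, our solutions coincide with theirs whenever both are defined.

Note also that \eqref{def} is preserved under limits in which $X_n\to X$ ucp and $\int_0^T(|f_n-f|+\|G_n-G\|^2)\dif s\to0$ in probability.
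\end{remark}

Let $\ell^2_T$ be the space of functions $h=\int_0^\cdot\dot h\,\dif s$ with $\|h\|^2_{\ell^2_T}:=\int_0^T|\dot h|^2\dif s<\infty$, where $\dot h$ takes values in $l^2$. Its closed ball $\cD_N$ of radius $N$, with the weak topology, is compact and metrizable. Let $\cA_N$ be the set of $\cD_N$-valued random $h$ with $\dot h$ progressively measurable. For a bounded Borel function $\Psi$ of the path $W$, Budhiraja and Dupuis \cite{BD} (see also \cite{BDM}) proved that
\begin{equation}\label{BD}
-\eps\log\mE e^{-\Psi(W)/\eps}=\inf_h\mE\Big[\tfrac12\|h\|^2_{\ell^2_T}+\Psi(W+h/\sqrt\eps)\Big].
\end{equation}
The infimum runs over $\ell^2_T$-valued $h$ with $\dot h$ progressively measurable for the augmented filtration of $W$.

Let $(\mS,d)$ be a Polish space. For $\iota$ in an index set, let $\Gamma^\eps_\iota$ be $\mS$-valued Borel functions of the path $W$, and let $\Gamma^0_\iota:\ell^2_T\to\mS$. Put
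$$I_\iota(\varphi):=\tfrac12\inf\{\|h\|_{\ell^2_T}^2:\Gamma^0_\iota(h)=\varphi\},\qquad\inf\emptyset:=\infty.$$
We shall verify two conditions, for every $N$.
\begin{enumerate}[{\bf (LD1)}]
\item As $\eps\to0$,
$$\Delta(\eps,N):=\sup_\iota\sup_{h\in\cA_N}\mE\big[1\wedge d\big(\Gamma^\eps_\iota(W+h/\sqrt\eps),\Gamma^0_\iota(h)\big)\big]\to0.$$
\item Each $\Gamma^0_\iota$ is continuous on $\cD_N$.
\end{enumerate}
The following criterion is essentially that of \cite{Sa} and \cite{MSZ}. We include the short proof.

\begin{theorem}\label{crit}
Assume {\bf (LD1)} and {\bf (LD2)}. Then each $I_\iota$ has compact level sets, and for all $\delta\in(0,1]$ and $s_0>0$,
\begin{align}
&\liminf_{\eps\to0}\ \inf_\iota\inf_{I_\iota(\varphi)\le s_0}\Big\{\eps\log\mP\big(d(\Gamma^\eps_\iota(W),\varphi)<\delta\big)+I_\iota(\varphi)\Big\}\ge0,\label{FW1}\\
&\limsup_{\eps\to0}\ \sup_\iota\sup_{0\le s\le s_0}\Big\{\eps\log\mP\big(d(\Gamma^\eps_\iota(W),\{I_\iota\le s\})\ge\delta\big)+s\Big\}\le0.\label{FW2}
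\end{align}
In particular, each family $\Gamma^\eps_\iota(W)$ satisfies the LDP with rate function $I_\iota$: for every Borel set $B\subset\mS$,
$$-\inf_{B^o}I_\iota\le\liminf_{\eps\to0}\eps\log\mP(\Gamma^\eps_\iota(W)\in B)\le\limsup_{\eps\to0}\eps\log\mP(\Gamma^\eps_\iota(W)\in B)\le-\inf_{\bar B}I_\iota.$$
\end{theorem}

\begin{proof}
We drop $\iota$. By {\bf (LD2)}, the set $\{I\le s\}=\Gamma^0(\cD_{\sqrt{2s}})$ is compact. Let $g:\mS\to[0,\mu]$ be $c$-Lipschitz for $1\wedge d$, and let $N^2\ge2\mu$. We claim that
\begin{equation}\label{lap}
\Big|-\eps\log\mE e^{-g(\Gamma^\eps(W))/\eps}-\inf(g+I)\Big|\le c\Delta(\eps,N)+2\mu^2/N^2.
\end{equation}
Indeed, $\inf(g+I)$ is the infimum of $\frac12\|h\|_{\ell^2_T}^2+g(\Gamma^0(h))$ over $\cD_N$. Deterministic controls in \eqref{BD} therefore give one inequality. For the other, it suffices to consider in \eqref{BD} controls with $\mE\|h\|^2_{\ell^2_T}\le2\mu$. Stopping $h$ when its norm reaches $N$ changes it with probability at most $2\mu/N^2$, and so raises the cost by at most $2\mu^2/N^2$. Replacing $\Gamma^\eps(W+h/\sqrt\eps)$ by $\Gamma^0(h)$ then raises it by at most $c\Delta(\eps,N)$. The resulting cost is at least $\inf(g+I)$, which proves \eqref{lap}.

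Take $\mu=s_0+1$, and let $\eps\to0$ and then $N\to\infty$. The choice $g=\mu(1\wedge d(\cdot,\varphi)/\delta)$ gives \eqref{FW1}, because $\inf(g+I)\le I(\varphi)$ and
$$\mE e^{-g(\Gamma^\eps(W))/\eps}\le\mP\big(d(\Gamma^\eps(W),\varphi)<\delta\big)+e^{-\mu/\eps}.$$
The choice $g=\mu(1-d(\cdot,\{I\le s\})/\delta)^+$ gives \eqref{FW2}, because $\inf(g+I)\ge s$. These two bounds imply the LDP \cite[Chapter 3, \S3]{FW}.
\end{proof}

We also need a stochastic form of Bihari's inequality.

\begin{lemma}\label{osg}
Let $\vartheta:[0,\infty)\to(0,\infty)$ be continuous and nondecreasing, and let $\Phi(r):=\int_0^r\dif s/\vartheta(s)$. Let $\xi\ge0$ be continuous and adapted, with $\xi(0)$ deterministic and
$$\dif\xi\le q\,\vartheta(\xi)\dif t+\dif m.$$
Here $m$ is a continuous local martingale, $q\ge0$, and $\int_0^Tq\,\dif t\le Q$ for a constant $Q$. Then
$$\mP(\|\xi\|_\infty\ge r)\le\frac{\Phi(\xi(0))+Q}{\Phi(r)},\qquad r>0.$$
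If $m=0$, then $\Phi(\|\xi\|_\infty)\le\Phi(\xi(0))+Q$.
\end{lemma}

\begin{proof}
The process $\xi$ is a semimartingale, and $\Phi$ is concave and $C^1$. The It\^o--Tanaka formula gives $\Phi(\xi(t))\le\Phi(\xi(0))+Q+\int_0^t\Phi'(\xi)\dif m$. The right side is a nonnegative local martingale, so the maximal inequality applies.
\end{proof}

\section{Main Results and Proofs}

From now on $A$ is any maximal monotone operator. The maps $b:D\to H$ and $\sigma:D\to L_2$ are continuous and bounded on bounded sets. For a constant $\theta>0$ we consider the following conditions; compare \cite{WYZZ} for $A=0$ in $\mR^m$.
\begin{enumerate}[{\bf (H1)}]
\item For each $R$ there is a continuous nondecreasing function $\kappa_R(r)\ge r$ with $\int_0^1\dif r/\kappa_R(r)=\infty$ such that, for $x,y\in D$ with $|x|,|y|\le R$,
$$2\<x-y,b(x)-b(y)\>+\theta\|\sigma(x)-\sigma(y)\|^2\le\kappa_R(|x-y|^2).$$
\item There are $(y_*,z_*)\in\Gr(A)$ and a continuous nondecreasing function $\gamma(r)\ge1+r$ with $\int_0^\infty\dif r/\gamma(r)=\infty$ such that, for $x\in D$,
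$$2\<x-y_*,b(x)\>+\theta\|\sigma(x)\|^2\le\gamma(|x-y_*|^2).$$
\end{enumerate}
For random fields we use a stronger condition. Let $\chi(r):=1\vee\log(1/r)$ and $a\in[0,1]$.
\begin{enumerate}[{\bf (H3)$_a$}]
\item There is $L>0$ such that, for all distinct $x,y\in D$,
\begin{align*}
\<x-y,b(x)-b(y)\>&\le L|x-y|^2\chi(|x-y|),\\
\|\sigma(x)-\sigma(y)\|^2&\le L|x-y|^2\chi(|x-y|)^a.
\end{align*}
\end{enumerate}
This implies {\bf (H1)} and {\bf (H2)} for every $\theta$, with $\kappa_R(r)=Cr(1+\log(1+1/r))$ and $\gamma(r)=C(1+r)$.

For $h\in\cA_N$ and $\eps\ge0$, let $X^{\eps,h}(\cdot,x)$ denote the solution, started at $x$, of
\begin{equation}\label{ctrl}
\dif X\in\big(b(X)+\sigma(X)\dot h\big)\dif t+\sqrt\eps\,\sigma(X)\dif W-A(X)\dif t.
\end{equation}
We write $X^\eps:=X^{\eps,0}$, and we call $X^h:=X^{0,h}$ the skeleton.

\begin{theorem}\label{T1}
Assume {\bf (H1)} and {\bf (H2)}. For $0\le\eps\le\theta/4$, Eqs.~\eqref{eq} and \eqref{ctrl} have unique solutions. For each $x\in D$, the family $X^\eps(\cdot,x)$ satisfies the LDP in $C([0,T];D)$ with the rate function
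$$I_x(\varphi)=\tfrac12\inf\{\|h\|^2_{\ell^2_T}:\varphi=X^h(\cdot,x)\},$$
which has compact level sets. The bounds \eqref{FW1} and \eqref{FW2} hold with $\iota=x$ ranging over any bounded subset of $D$.
\end{theorem}

For a closed set $E\subset H$, let $E_R:=\{x\in E:|x|\le R\}$. Let $\cN(E_R,\delta)$ be the least cardinality of a $\delta$-net in $E_R$, and put
$$c_a(E):=\sup_{R:\,E_R\ne\emptyset}\ \limsup_{\delta\to0}\frac{\log\cN(E_R,\delta)}{(\log(1/\delta))^{2-a}}.$$
If $c_a(E)<\infty$, every $E_R$ is compact. In that case $C([0,T]\times E;D)$ is a Polish space under uniform convergence on the sets $[0,T]\times E_R$.

\begin{theorem}\label{T2}
Assume {\bf (H3)$_a$}, and let $E\subset D$ be nonempty and closed with $c_a(E)<\infty$. There is $\eps_0>0$ such that, for $\eps\le\eps_0$, the field $X^\eps(t,x)$ has a continuous version on $[0,T]\times E$. One can take $\eps_0=1$ if $c_a(E)=0$. These versions satisfy the LDP in $C([0,T]\times E;D)$ with the rate function
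$$I(\varphi)=\tfrac12\inf\{\|h\|^2_{\ell^2_T}:\varphi=X^h\text{ on }[0,T]\times E\},$$
which has compact level sets.
\end{theorem}

\begin{theorem}\label{T3}
Let $a\in[0,1]$, and let $E\subset H$ be compact with $c_a(E)=\infty$. Take $A=0$ and $b=0$. There is a $\sigma$ satisfying {\bf (H3)$_a$} such that for no $\eps\in(0,1]$ does $X^\eps(t,x)$ have a continuous version on $[0,T]\times E$.
\end{theorem}

\begin{theorem}\label{T4}
In the setting of Theorem \ref{T2}, replace $(A,b,\sigma)$ in \eqref{eq} by $(A_\eps,b_\eps,\sigma_\eps)$, and assume the following.
\begin{enumerate}[\rm (i)]
\item Each $A_\eps$ is maximal monotone with $\overline{D(A_\eps)}=D$, and $(I+\lambda A_\eps)^{-1}\to(I+\lambda A)^{-1}$ pointwise as $\eps\to0$, for all $\lambda>0$.
\item The maps $b_\eps,\sigma_\eps$ are continuous, are bounded on bounded sets uniformly in $\eps$, and satisfy {\bf (H3)$_a$} with a common $L$.
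\item $b_\eps\to b$ and $\sigma_\eps\to\sigma$ uniformly on compact subsets of $D$.
\end{enumerate}
Then the conclusions of Theorem \ref{T2} hold, with the same rate function.
\end{theorem}

If $H=\mR^m$, then $c_0(D)=0$ and $c_1(D)\le m$, so we may take $E=D$. Theorem \ref{T2} with $a=0$ then gives the theorem of \cite{RXZ}, without the interior point and without polynomial growth of $b$. Theorem \ref{T4} with $a=1$ gives the theorem of \cite{RWZ}. In infinite dimensions, Theorem \ref{T3} shows that one cannot in general take $E=D$.

\vspace{4mm}

The proofs rest on the following result for a prescribed input.

\begin{proposition}\label{lin}
For each $x\in D$ and each input $M$, the inclusion $\dif X\in\dif M-A(X)\dif t$ has a unique solution with $X(0)=x$. If $\tilde X$ is the solution for $(\tilde x,\tilde M)$, then $Z:=X-\tilde X$ satisfies
\begin{equation}\label{ito}
\dif|Z|^2\le2\<Z,f-\tilde f\>\dif t+2\<Z,(G-\tilde G)\dif W\>+\|G-\tilde G\|^2\dif t.
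\end{equation}
\end{proposition}

Since $X-y\in H_0$, only $PM$ enters \eqref{def}. Since also $Z\in H_0$ and $\|P(G-\tilde G)\|\le\|G-\tilde G\|$, we may assume in the proof that all inputs take values in $H_0$. Fix a dense sequence $(y_i,z_i)_{i\ge0}$ in $\Gr(A)$. Let $P_n$ be the orthogonal projection onto
$$F_n:=\mathrm{span}\{y_i-y_0:i\le n\}.$$
Then $P_n\to P$ strongly.

For an input $M$ and a continuous adapted process $K$ with $K(0)=0$, define
$$M\bullet K:=\<M,K\>-\int_0^\cdot\<K,\dif M\>,\qquad
\Lambda(x,M,K):=\<x,K\>-\tfrac12|K|^2+M\bullet K.$$
For fixed $M$, the process $M\bullet K$ is ucp-continuous in $K$. If $K$ has finite variation, it equals the Stieltjes integral $\int\<M,\dif K\>$. If $M$ is $F_n$-valued and $P_nK$ has finite variation, it equals $\int\<M,\dif P_nK\>$.

With $X:=x+M-K$, It\^o's formula for $|M|^2$ gives
\begin{equation}\label{lam}
2\Lambda(x,M,K)=|x|^2-|X|^2+2\int_0^\cdot\<X,\dif M\>+\int_0^\cdot\|G\|^2\dif s.
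\end{equation}
Thus $\Lambda$ is a substitute for $\int\<X,\dif K\>$. By \eqref{lam}, inequality \eqref{def} says that
\begin{equation}\label{rho}
\rho^{y,z}:=\Lambda(x,M,K)-\<y,K\>-\int_0^\cdot\<X-y,z\>\dif s\quad\text{is nondecreasing.}
\end{equation}
This expression is continuous in $(y,z)$, so one null set serves for all of $\Gr(A)$. Likewise, \eqref{ito} says that
\begin{equation}\label{cmp}
\Lambda(x-\tilde x,M-\tilde M,K-\tilde K)\quad\text{is nondecreasing.}
\end{equation}
We write $\rho_i:=\rho^{y_i,z_i}$. The first lemma is the observation mentioned in the introduction.

\begin{lemma}\label{var}
There are constants $c_n>0$ such that every solution satisfies, for $s\le t$,
$$\Var_{[s,t]}(P_nK)\le c_n\Big(\sum_{i=0}^n\big(\rho_i(t)-\rho_i(s)\big)+\int_s^t(1+|X|)\dif r\Big).$$
\end{lemma}

\begin{proof}
Subtracting two instances of \eqref{rho} eliminates $\Lambda$:
$$\<y_i-y_0,K\>=\rho_0-\rho_i+\int_0^\cdot\big(\<X-y_0,z_0\>-\<X-y_i,z_i\>\big)\dif r.$$
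The $\rho_i$ are nondecreasing, and $v\mapsto\sum_{i\le n}|\<y_i-y_0,v\>|$ is a norm on the finite-dimensional space $F_n$.
\end{proof}

Let $\tilde x\in D(A)$, and let $w$ be an adapted, piecewise linear, $H_0$-valued process with $w(0)=0$. Let $u$ be given pathwise by {\bf (B1)} with $f=w'$. It is adapted, by the estimate in {\bf (B1)}. Put $\zeta:=w'-u'\in A(u)$ and $k:=\int_0^\cdot\zeta\,\dif s$. Then
$$\Lambda(\tilde x,w,k)=\int_0^\cdot\<u,\zeta\>\dif s,\qquad\rho^{y,z}=\int_0^\cdot\<u-y,\zeta-z\>\dif s.$$
So $u$ is a solution with input $w$. We call it a \emph{regular} solution. The next lemma adapts B\'enilan's uniqueness argument \cite{Be}.

\begin{lemma}\label{reg}
If $X$ is any solution and $u$ is a regular solution, then $\Lambda(x-\tilde x,M-w,K-k)$ is nondecreasing.
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda(x,M,K)$ and fix a sample point. For a.e.\ $s$ we may use $(y,z)=(u(s),\zeta(s))$ in \eqref{rho}. This gives, for $\delta>0$,
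$$\Lambda(s+\delta)-\Lambda(s)-\<u(s),K(s+\delta)-K(s)\>-\int_s^{s+\delta}\<X(r)-u(s),\zeta(s)\>\dif r\ge0.$$
Divide by $\delta$ and integrate in $s$ over $[t_1,t_2]\subset[0,T)$. In the term containing $K$, a change of variable moves the difference quotient onto the Lipschitz function $u$. Letting $\delta\to0$, we find that
\begin{equation}\label{avg}
\Lambda-\<u,K\>+\int_0^\cdot\<K,u'\>\dif s-\int_0^\cdot\<X-u,\zeta\>\dif s
\end{equation}
is nondecreasing. On the other hand, by bilinearity,
\begin{align*}
\Lambda(x-\tilde x,M-w,K-k)=\Lambda+\int_0^\cdot\<u,\zeta\>\dif s&-\big(\<x,k\>+M\bullet k\big)\\
&-\big(\<\tilde x-k,K\>+w\bullet K\big).
\end{align*}
The first bracket equals $\int\<X+K,\zeta\>\dif s$, and the second equals $\<u,K\>-\int\<K,w'\>\dif s$. Since $u'=w'-\zeta$, the right side is \eqref{avg}.
\end{proof}

\begin{lemma}\label{fin}
Let $\tilde x\in D$, and let $\tilde M$ be an $F_n$-valued input. Then there is a solution $\tilde X$ for $(\tilde x,\tilde M)$ such that \eqref{cmp} holds for every solution $X$ with any data $(x,M)$.
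\end{lemma}

\begin{proof}
Choose $x_j\in D(A)$ with $x_j\to\tilde x$. Let $w_j$ be the linear interpolation of the values $w_j(0)=0$ and $w_j((i+1)T/j)=\tilde M(iT/j)$, $0\le i<j$. Then $w_j$ is adapted and $F_n$-valued, and $w_j\to\tilde M$ uniformly a.s. Let $(u_j,\zeta_j,k_j)$ be the corresponding regular solutions. We first show that, a.s.,
\begin{equation}\label{bv}
\sup_j\Var_{[0,T]}(P_nk_j)<\infty.
\end{equation}

Fix a sample point and drop the index $j$. Let $[s,t]$ be an interval on which $\bar w:=w-w(s)$ satisfies $|\bar w|\le1\wedge(2(n+1)c_n)^{-1}$. Since $(u-\bar w)'=-\zeta$,
$$\tfrac12\big(|u-\bar w-y_i|^2\big)'+\rho_i'=-\<u-y_i,z_i\>+\<\bar w,P_n\zeta\>.$$
Sum over $0\le i\le n$ and integrate over $[s,r]$, where $r\le t$. By Lemma \ref{var}, the terms $\<\bar w,P_n\zeta\>$ contribute at most
$$\tfrac12\sum_{i=0}^n\big(\rho_i(r)-\rho_i(s)\big)+\tfrac12\int_s^r(1+|u|)\dif r'.$$
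Absorbing the sum on the left, we obtain
$$|u(r)|^2+\sum_{i=0}^n\big(\rho_i(r)-\rho_i(s)\big)\le C_n\Big(1+|u(s)|^2+\int_s^r|u|^2\dif r'\Big).$$
Gronwall's inequality and Lemma \ref{var} now give
$$\sup_{[s,t]}|u|^2+\Var_{[s,t]}(P_nk)\le C_{n,T}(1+|u(s)|^2).$$
The $w_j$ are equicontinuous, so one finite partition of $[0,T]$ into such intervals serves for all $j$. This proves \eqref{bv}.

By monotonicity,
$$\tfrac12\big(|(u_j-w_j)-(u_l-w_l)|^2\big)'\le\<w_j-w_l,P_n(\zeta_j-\zeta_l)\>.$$
Together with \eqref{bv}, this shows that $u_j$ converges uniformly a.s. The limit $\tilde X$ is continuous, adapted and $D$-valued. Moreover $k_j\to\tilde K:=\tilde x+\tilde M-\tilde X$ uniformly, and $P_n\tilde K$ has finite variation.

Stieltjes integrals converge uniformly when continuous integrands and integrators converge uniformly and the variations stay bounded. Hence $w_j\bullet k_j\to\tilde M\bullet\tilde K$ uniformly. So \eqref{rho} passes to the limit, and $\tilde X$ is a solution.

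Now let $X$ be any solution. By Lemma \ref{var}, $P_nK$ has finite variation, so $w_j\bullet K\to\tilde M\bullet K$ uniformly. Also $M\bullet k_j\to M\bullet\tilde K$ ucp. Therefore
$$\Lambda(x-x_j,M-w_j,K-k_j)\to\Lambda(x-\tilde x,M-\tilde M,K-\tilde K)\quad\text{ucp},$$
and Lemma \ref{reg} gives \eqref{cmp}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lin}]
Let $X_n$ be the solution given by Lemma \ref{fin} for $(x,P_nM)$. Each pair $X_n,X_l$ satisfies \eqref{ito}. Let $\tau$ be a stopping time for which $\int_0^\tau(|f|+\|G\|^2)\dif s$ is bounded. The Burkholder--Davis--Gundy and Young inequalities, with the usual localization, give
$$\mE\sup_{[0,\tau]}|X_n-X_l|^2\le C\,\mE\Big[\Big(\int_0^\tau|(P_n-P_l)f|\dif s\Big)^2+\int_0^\tau\|(P_n-P_l)G\|^2\dif s\Big].$$
The right side tends to zero as $n,l\to\infty$, by dominated convergence. Thus $X_n$ converges ucp, and the limit $X$ is a solution by Remark \ref{rem}.

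If $\tilde X$ is any solution with any data, then \eqref{ito} holds for the pair $X_n,\tilde X$ by Lemma \ref{fin}. In the limit it holds for $X,\tilde X$. Taking equal data gives uniqueness. Every solution therefore arises from our construction, and \eqref{ito} holds for all pairs.
\end{proof}

By \eqref{ito}, two solutions with the same initial point agree up to any stopping time up to which their inputs agree.

\vspace{4mm}

We turn to Eq.~\eqref{ctrl}, assuming {\bf (H1)}, {\bf (H2)} and $\eps\le\theta/4$. Let $\eta\in[0,1]$. We call $X$ an \emph{$\eta$-solution} up to a stopping time $\tau$ if it is the solution for an input with $f=\beta+\varsigma\dot h$ and $G=\sqrt\eps\,\varsigma$, where
$$|\beta-b(X)|+\|\varsigma-\sigma(X)\|\le\eta\quad\text{on }[0,\tau).$$
When $\tau$ is not mentioned, $\tau=T$.

\begin{lemma}\label{est}
Let $h\in\cA_N$ and $|x|\le r$. The bounds below do not depend on $\eps,\eta,\tau,h,x$, except as displayed.
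\begin{enumerate}[\rm (i)]
\item Every $\eta$-solution up to $\tau$ satisfies $\mP(\sup_{[0,\tau]}|X|\ge R)\le p(R)$, where $p(R)\to0$ as $R\to\infty$. If $\eps=0$, then $\sup_{[0,\tau]}|X|\le C$.
\item Let $X$ and $\tilde X$ be $\eta$-solutions with the same $h$ and $x$, and with noise parameters $\eps$ and $\tilde\eps\in\{\eps,0\}$. For all $R>r$, $\delta>0$ and $\eta'>\eta+\eps-\tilde\eps$,
$$\mP(\|X-\tilde X\|_\infty\ge\delta)\le2p(R)+C_R(T+N^2)\Big(\int_0^{\delta^2}\frac{\dif s}{\kappa_R(s)+\eta'}\Big)^{-1}.$$
In particular, this probability tends to zero uniformly as $\eta+\eps-\tilde\eps\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the inequality $2\<v,S\dot h\>\le\frac\theta4\|S\|^2+\frac4\theta|\dot h|^2|v|^2$ for $v\in H$ and $S\in L_2$. The letter $m$ denotes continuous local martingales, which vanish when $\eps=0$.

(i) Let $\xi:=|X-y_*|^2$. By \eqref{def}, on $[0,\tau]$,
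$$\dif\xi\le\Big(2\<X-y_*,\beta-z_*\>+\tfrac4\theta|\dot h|^2\xi+\tfrac\theta2\|\varsigma\|^2\Big)\dif t+\dif m.$$
Since $\frac\theta2\|\varsigma\|^2\le\theta\|\sigma(X)\|^2+\theta$, condition {\bf (H2)} bounds the bracket by $C(1+|\dot h|^2)\gamma(\xi)$. Apply Lemma \ref{osg} with $\vartheta=\gamma$ to the stopped process.

(ii) By \eqref{ito}, the difference $Z=X-\tilde X$ satisfies
$$\dif|Z|^2\le\Big(2\<Z,\beta-\tilde\beta\>+\tfrac4\theta|\dot h|^2|Z|^2+\tfrac\theta4\|\varsigma-\tilde\varsigma\|^2+\|\sqrt\eps\,\varsigma-\sqrt{\tilde\eps}\,\tilde\varsigma\|^2\Big)\dif t+\dif m.$$
Stop when $|X|\vee|\tilde X|$ reaches $R$. The last term in the bracket is at most $\frac\theta4\|\varsigma-\tilde\varsigma\|^2$ if $\tilde\eps=\eps$, and at most $C_R\eps$ if $\tilde\eps=0$. Also
$$\tfrac\theta2\|\varsigma-\tilde\varsigma\|^2\le\theta\|\sigma(X)-\sigma(\tilde X)\|^2+4\theta\eta^2.$$
By {\bf (H1)}, the bracket is therefore at most $C_R(1+|\dot h|^2)(\kappa_R(|Z|^2)+\eta')$. Apply Lemma \ref{osg} and (i). For the last assertion, let $\eta'\to0$ and then $R\to\infty$.
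\end{proof}

Existence is obtained from an Euler scheme, in the spirit of Krylov \cite{Kr}. The steps are stopping times, because $b$ and $\sigma$ need not be uniformly continuous on balls.

\begin{lemma}\label{ex}
Eq.~\eqref{ctrl} has a unique solution.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{est}(ii) with $\eta=0$ and $\tilde\eps=\eps$.

Fix $\eta\in(0,1]$ and put $\tau_0=0$. Suppose that $\beta,\varsigma$ have been defined on $[0,\tau_k)$, so that $X$ is determined on $[0,\tau_k]$. Continue them by the values $b(X(\tau_k))$ and $\sigma(X(\tau_k))$, and solve by Proposition \ref{lin}. Let $\tau_{k+1}$ be the first time $t\ge\tau_k$ at which
$$|b(X(t))-b(X(\tau_k))|+\|\sigma(X(t))-\sigma(X(\tau_k))\|=\eta,$$
and let $\tau_{k+1}=T$ if there is no such time. This defines an $\eta$-solution up to each $\tau_k$.

The bound in Lemma \ref{est}(i) does not depend on $k$. So $X$, and hence $\beta$ and $\varsigma$, are a.s.\ bounded on $[0,\lim_k\tau_k)$. Extended by zero, $\beta$ and $\varsigma$ define an input. Its solution is continuous on $[0,T]$ and agrees with $X$ on each $[0,\tau_k]$. Hence $X(\tau_k)$ converges in $D$. If $\tau_k<T$ for all $k$, this contradicts the continuity of $b$ and $\sigma$. Thus a.s.\ $\tau_k=T$ for some $k$, and we have an $\eta$-solution $X_\eta$.

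By Lemma \ref{est}(ii), $X_\eta$ converges ucp to some $X$ as $\eta\to0$. Since $b$ and $\sigma$ are continuous and the paths of $X$ have compact range, $b(X_\eta)\to b(X)$ and $\sigma(X_\eta)\to\sigma(X)$ ucp. By Remark \ref{rem}, $X$ solves \eqref{ctrl}.
\end{proof}

For $\eps=0$, inequality \eqref{def} is a pathwise condition. By uniqueness, $X^h$ is deterministic when $h$ is, and for random $h$ it is obtained by substitution.

\begin{lemma}\label{sk}
The map $(x,h)\mapsto X^h(\cdot,x)$ is continuous from $D\times\cD_N$ to $C([0,T];D)$.
\end{lemma}

\begin{proof}
Let $(x_n,h_n)\to(x,h)$. Write $u_n:=X^{h_n}(\cdot,x_n)$, $u:=X^h(\cdot,x)$ and $Z_n:=u_n-u$. It suffices to prove convergence along a subsequence. By Lemma \ref{est}(i), $u_n$ and $u$ are bounded by some $R$. By \eqref{ito} and {\bf (H1)},
\begin{equation}\label{sk1}
|Z_n(t)|^2\le r_n+\int_0^t\big(1+\theta^{-1}|\dot h_n|^2\big)\kappa_R(|Z_n|^2)\dif s,
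\end{equation}
where $r_n:=|x_n-x|^2+2J_n$ and
\begin{equation}\label{sk2}
J_n:=\sup_{t\le T}\Big|\int_0^t\<\sigma(u)^*Z_n,\dot h_n-\dot h\>\dif s\Big|.
\end{equation}

Fix $i$. By \eqref{def}, the bounded function $|u_n-y_i|^2$ is the sum of a nonincreasing function and of a function whose derivative is bounded in $L^1$, uniformly in $n$. So its variation is bounded uniformly in $n$. By Helly's theorem and a diagonal argument, along a subsequence $|u_n(t)-y_i|^2$ converges for all $i$ and $t$. Taking differences, we see that $\<u_n(t)-y_0,y_i-y_0\>$ converges. The vectors $u_n(t)-y_0$ are bounded and lie in $H_0$, where the $y_i-y_0$ span a dense subspace. Hence $Z_n(t)$ converges weakly for each $t$, and the limit $Z$ is a bounded measurable function.

Each operator $\sigma(u(t))^*$ is compact. By dominated convergence, $\sigma(u)^*Z_n\to\sigma(u)^*Z$ strongly in $L^2(0,T;l^2)$. Since $\dot h_n\to\dot h$ weakly, the integrals in \eqref{sk2} tend to zero for each $t$. They are uniformly $\frac12$-H\"older in $t$, so $J_n\to0$.

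Apply Lemma \ref{osg} to the right side of \eqref{sk1}, with $\vartheta=\kappa_R+\eta$ and $\eta>0$. As soon as $r_n\le\eta$, it gives
$$\int_0^{\|Z_n\|^2_\infty}\frac{\dif s}{\kappa_R(s)+\eta}\le1+T+N^2/\theta.$$
Since $\eta$ is arbitrary, $\|Z_n\|_\infty\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Well-posedness is Lemma \ref{ex}. Solving \eqref{eq} on the canonical space gives a Borel map $\Gamma^\eps_x$. The integrands in \eqref{def} are then continuous, so \eqref{def} depends only on the joint law of $(X,W)$. Hence $\Gamma_x^\eps$, applied to any Brownian motion, gives the solution driven by that motion.

Let $h\in\cA_N$. By Girsanov's theorem, $W+h/\sqrt\eps$ is a Brownian motion under an equivalent measure, and $X^{\eps,h}$ solves \eqref{eq} driven by it. By uniqueness,
\begin{equation}\label{gir}
X^{\eps,h}(\cdot,x)=\Gamma^\eps_x(W+h/\sqrt\eps)\quad\text{a.s.}
\end{equation}
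Put $\Gamma^0_x(h):=X^h(\cdot,x)$. Lemma \ref{est}(ii), with $\eta=\tilde\eps=0$, gives {\bf (LD1)} for $x$ in a bounded set. Lemma \ref{sk} gives {\bf (LD2)}. Now apply Theorem \ref{crit}.
\end{proof}

\vspace{4mm}

To treat all initial points at once, we need a tail estimate that is stronger than moment bounds of a fixed order.

\begin{lemma}\label{tail}
Assume {\bf (H3)$_a$}. There are $\alpha>0$ and $k_0$, depending only on $L,T,N$, such that for $\eps\in(0,1]$, $h\in\cA_N$, $k\ge k_0$, and $x,y\in D$ with $|x-y|\le3e^{-k}$,
$$\mP\big(\|X^{\eps,h}(\cdot,x)-X^{\eps,h}(\cdot,y)\|_\infty>e^{-\alpha k}\big)\le\exp(-\alpha k^{2-a}/\eps).$$
\end{lemma}

\begin{proof}
Let $k\ge5$, and let $Z$ be the difference of the two solutions. Put $\xi:=|Z|^2+e^{-2k}$ and $U:=\log(1/\xi)$, and stop when $U$ reaches $1$. Then $1\le U\le2k$ and $U(0)\ge2k-\log10\ge3k/2$.

For $c\in[0,1]$, the function $s(\log(1/s))^c$ increases on $(0,1/e]$. Hence $|Z|^2\chi(|Z|)^c\le\xi U^c$. By \eqref{ito} and {\bf (H3)$_a$},
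$$\dif\xi\le q\,\xi U\dif t+\dif m,\qquad q:=3L+2\sqrt L|\dot h|,\qquad\dif[m]\le4\eps L\xi^2U^a\dif t.$$
Since $-\log$ is convex, It\^o's formula gives $\dif U\ge-qU\dif t-\xi^{-1}\dif m$. Let $Q(t):=\int_0^tq\,\dif s$, so that $Q\le\bar Q:=3LT+2N\sqrt{LT}$. Then
$$e^{Q}U\ge\tfrac32k-\tilde m,\qquad\tilde m:=\int_0^\cdot e^Q\xi^{-1}\dif m,\qquad[\tilde m]_T\le8\eps LTe^{2\bar Q}k^a.$$
The exponential martingale inequality gives
$$\mP(\sup\tilde m>k/2)\le\exp\big(-k^{2-a}/(64\eps LTe^{2\bar Q})\big).$$
Outside this event $U\ge ke^{-\bar Q}$. If $k>e^{\bar Q}$, the process is then never stopped, and $\|Z\|_\infty\le\exp(-ke^{-\bar Q}/2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $N\ge0$, the corresponding $\alpha$, a number $c>c_a(E)$, and $\eps\le1\wedge\alpha/(16c)$. Fix $R$ with $E_R\neq\emptyset$. For large $k$, choose an $e^{-k}$-net $E^k\subset E_R$ with at most $\exp(ck^{2-a})$ points. Let $\pi_kx$ be a point of $E^k$ nearest to $x\in E_R$. Write $X(x):=X^{\eps,h}(\cdot,x)$, where $h\in\cA_N$.

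Let $\Omega_l$ be the event that $\|X(x)-X(y)\|_\infty\le e^{-\alpha k}$ for all $k\ge l$ and all $x,y\in E^k\cup E^{k+1}$ with $|x-y|\le3e^{-k}$. For each $k$ there are at most $4\exp(8ck^{2-a})$ such pairs. By Lemma \ref{tail}, for large $l$,
\begin{equation}\label{om}
\mP(\Omega_l^c)\le4\sum_{k\ge l}\exp\big((8c-\alpha/\eps)k^{2-a}\big)\le4\sum_{k\ge l}e^{-\alpha k/2}.
\end{equation}
On $\Omega_l$, the sequence $X(\pi_kx)$ converges to a limit $\bar X(x)$ for every $x\in E_R$, and
\begin{equation}\label{ch}
\sup_{x\in E_R}\|\bar X(x)-X(\pi_kx)\|_\infty\le Ce^{-\alpha k},\qquad k\ge l.
\end{equation}
If $|x-y|\le e^{-k}$, then $|\pi_kx-\pi_ky|\le3e^{-k}$, and so $\|\bar X(x)-\bar X(y)\|_\infty\le Ce^{-\alpha k}$. Thus $\bar X$ is a.s.\ continuous. It is a version of $X$, since $X(\pi_kx)\to X(x)$ in probability by Lemma \ref{tail}. The restriction on $\eps$ does not depend on $R$, so these versions fit together on $E$.

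Taking $N=0$ gives the first assertion. If $c_a(E)=0$, we choose $c=\alpha/16$, which allows $\eps_0=1$. Let $\Gamma^\eps$ be the resulting Borel map into $\mS:=C([0,T]\times E;D)$, and let $\Gamma^0(h):=X^h$. We use the metric
$$d(\varphi,\varphi'):=\sum_{R\ge1}2^{-R}\big(1\wedge\sup_{[0,T]\times E_R}|\varphi-\varphi'|\big).$$

By Lemma \ref{sk}, $X^h(\cdot,x)$ is uniformly continuous on the compact set $E_R\times\cD_N$. This gives {\bf (LD2)}, and also a modulus of continuity $\varpi$ in $x$ that does not depend on $h$. By \eqref{gir}, $\Gamma^\eps(W+h/\sqrt\eps)$ is a continuous version of $X^{\eps,h}$, so it equals $\bar X$ for small $\eps$. By \eqref{ch}, a.s.\ on $\Omega_l$,
$$\sup_{x\in E_R}\|\bar X(x)-X^h(\cdot,x)\|_\infty\le Ce^{-\alpha l}+\varpi(e^{-l})+\max_{x\in E^l}\|X^{\eps,h}(\cdot,x)-X^h(\cdot,x)\|_\infty.$$
By Lemma \ref{est}(ii), the maximum tends to zero in probability as $\eps\to0$, uniformly in $h\in\cA_N$. Letting $l\to\infty$ afterwards and using \eqref{om}, we obtain {\bf (LD1)}. Theorem \ref{crit} completes the proof.
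\end{proof}

The converse builds on Skorokhod's example \cite{Sk} of a diagonal linear equation without a flow. We attach disjoint cones to many points of $E$, and run independent one-dimensional diffusions along their axes.

\begin{proof}[Proof of Theorem \ref{T3}]
The hypothesis forces $\dim H=\infty$. By compactness there is a point $x_*\in E$ such that $c_a(E\cap\bar B(x_*,\varrho))=\infty$ for all $\varrho>0$.

Put $\varrho_1=1$. Given $\varrho_k$, choose $\delta_k\le\varrho_k/2$ and a $\delta_k$-separated subset of $E\cap\bar B(x_*,\varrho_k)$ with at least $1+\exp(k(\log(1/\delta_k))^{2-a})$ points. At most one of them lies at distance less than $\delta_k/2$ from $x_*$, and we discard it. We call the remaining points the $k$-th generation, and put $\varrho_{k+1}:=\delta_k/4$.

Enumerate the points of all generations as $x_1,x_2,\dots$, and set $r_j:=\delta_k/24$ if $x_j$ belongs to generation $k$. Points of generations $k\le k'$ are at distance at least $\delta_k/4$. Hence
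\begin{equation}\label{sep}
|x_j-x_l|\ge3(r_j+r_l),\qquad j\ne l.
\end{equation}
Since $E$ is compact, we can extract from an orthonormal basis a sequence $(e_j)$ with $|\<e_j,x-x_j\>|\le r_j$ for all $x\in E$. Writing $x=x_j+se_j+v$ with $v\perp e_j$, define the $5$-Lipschitz function
$$\phi_j(x):=(r_j+s-4|v|)^+.$$

The sets $\{\phi_j>0\}$ are disjoint. Indeed, suppose that
$$x_j+se_j+v=x_l+s'e_l+v'$$
lies in two of them, where $v\perp e_j$ and $v'\perp e_l$. Inner products with $e_j$ and $e_l$ give $|s|\le r_j+|v'|$ and $|s'|\le r_l+|v|$. Therefore
$$4(|v|+|v'|)<r_j+r_l+|s|+|s'|\le2(r_j+r_l)+|v|+|v'|,$$
so that $|v|+|v'|<\frac23(r_j+r_l)$. It follows that $|x_j-x_l|<\frac73(r_j+r_l)$, contradicting \eqref{sep}.

Let $\psi(s):=s\chi(s)^{a/2}$ for $s>0$, and $\psi(0):=0$. The function $\psi$ is nondecreasing and $\psi(s)/s$ is nonincreasing. So $\psi$ is subadditive, and $|\psi(s)-\psi(s')|\le\psi(|s-s'|)$. Define
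$$\sigma(x)g:=\sum_j\psi(\phi_j(x))\,g_j\,e_j,\qquad g\in l^2.$$
At each point at most one term is nonzero. Hence $\|\sigma(x)-\sigma(y)\|^2\le50\,\psi(|x-y|)^2$, which is {\bf (H3)$_a$}.

Fix $\eps\in(0,1]$, and let $S_j$ solve $\dif S_j=\sqrt\eps\,\psi(S_j)\dif W^j$ with $S_j(0)=r_j$. By Feller's test $S_j$ stays positive, because $\int_{0+}s\,\psi(s)^{-2}\dif s=\infty$. By uniqueness,
$$X^\eps(t,x_j)=x_j+(S_j(t)-r_j)e_j.$$

Put $\nu:=1-a/2$. As long as $S_j<1/e$, the process $U:=\log(1/S_j)>1$ satisfies
$$\dif U=-\sqrt\eps\,U^{a/2}\dif W^j+\tfrac\eps2U^a\dif t.$$
Since $a/2\le\nu\le1$, It\^o's formula gives $\dif U^\nu\le-\nu\sqrt\eps\,\dif W^j+\frac\eps2U^\nu\dif t$. If $S_j$ stays below $1/e$ on $[0,T]$, we therefore have
\begin{equation}\label{gau}
\xi_j:=\nu\sqrt\eps\int_0^Te^{-\eps t/2}\dif W^j<(\log(1/r_j))^\nu.
\end{equation}

The $\xi_j$ are independent centred Gaussian variables with a common variance $s_\eps^2>0$. With probability tending to one as $k\to\infty$, their maximum over generation $k$ exceeds $s_\eps\sqrt k\,(\log(1/\delta_k))^\nu$. For large $k$, this is larger than the right side of \eqref{gau}. So, almost surely, infinitely many $S_j$ reach $1/e$ by time $T$.

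The range of any version of $X^\eps$ on $[0,T]\times E$ then contains $x_j+(e^{-1}-r_j)e_j$ for infinitely many $j$. These points have no convergent subsequence. A continuous field on $[0,T]\times E$ has compact range, so no version is continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
For $(y,z)\in\Gr(A)$, put $y^\eps:=(I+A_\eps)^{-1}(y+z)$ and $z^\eps:=y+z-y^\eps$. Then $(y^\eps,z^\eps)\in\Gr(A_\eps)$ and $(y^\eps,z^\eps)\to(y,z)$. Using such points in {\bf (H2)}, we see that Lemmas \ref{est} and \ref{tail} hold for $(A_\eps,b_\eps,\sigma_\eps)$ with constants independent of small $\eps$.

Let $Y^{\eps,h}$ be the skeleton for these data. Lemma \ref{est}(ii) now compares the controlled solution with $Y^{\eps,h}$. The proof of Theorem \ref{T2} therefore applies once we know that, for each $x\in D$,
$$\sup_{h\in\cD_N}\|Y^{\eps,h}(\cdot,x)-X^h(\cdot,x)\|_\infty\to0.$$
By compactness and Lemma \ref{sk}, it suffices to take $\eps_n\to0$ and $h_n\to h$ in $\cD_N$, and to show that $u_n:=Y^{\eps_n,h_n}(\cdot,x)$ converges to $u:=X^h(\cdot,x)$ along a subsequence.

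Let $v_n$ be the weak solution for $A_{\eps_n}$ with initial point $x$ and $f=b(u)+\sigma(u)\dot h$. By {\bf (B2)} and Remark \ref{rem}, $v_n\to u$ uniformly. Apply \eqref{ito} for the operator $A_{\eps_n}$ to $Z_n:=u_n-v_n$. This gives \eqref{sk1} with
$$r_n=2J_n+2\|Z_n\|_\infty\int_0^T\big(|b_{\eps_n}(v_n)-b(u)|+\|\sigma_{\eps_n}(v_n)-\sigma(u)\|\,|\dot h_n|\big)\dif s,$$
where $J_n$ is as in \eqref{sk2}. The integral tends to zero by (iii), because the ranges of $u$ and of all the $v_n$ lie in one compact set.

For each $i$, the functions $|u_n-y_i^{\eps_n}|^2$ have uniformly bounded variation, and $y_i^{\eps_n}\to y_i$. As in Lemma \ref{sk}, along a subsequence $u_n(t)$, and hence $Z_n(t)$, converges weakly for each $t$. The rest of that proof gives $J_n\to0$ and then $\|Z_n\|_\infty\to0$. Thus $u_n\to u$ uniformly.
\end{proof}

\end{document}
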